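\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Threefolds with zero holomorphic sectional curvature]
{A short proof of Chern flatness for Hermitian threefolds with zero holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zheng recently showed that a compact Hermitian threefold whose Chern holomorphic sectional curvature vanishes is Chern flat. We give a short, self-contained proof of their theorem. In dimension three the torsion determines a quadratic form $b$ on the cotangent bundle, with values in the canonical bundle. One integral identity for $|b|^4$ on the total space of the cotangent bundle shows that either $b$ vanishes or the curvature is skew in each pair of indices of the same type. The maximum principle settles both cases.
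\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

The holomorphic sectional curvature of a K\"ahler metric determines its whole curvature tensor. For the Chern connection of a Hermitian metric it determines only a part, and much work has been guided by the following conjecture.

\begin{conjecture}\label{conj}
On a compact complex manifold, a Hermitian metric of constant Chern holomorphic sectional curvature $c$ is K\"ahler if $c\neq0$ and Chern flat if $c=0$.
\end{conjecture}

For surfaces this is due to Balas and Gauduchon \cite{BG} and to Apostolov, Davidov and Mu\v{s}karov \cite{ADM}. The case $c\ne0$ was proved for threefolds by Qin and Tian \cite{QT}, and in all dimensions in a recent preprint of Wang and Zheng \cite{WZ}.

When $c=0$ the answer depends on the dimension: Qin and Tian \cite{QT} found compact counterexamples in every dimension at least seven. On the positive side, H.~Chen, L.~Chen and Nie \cite{CCN} treated locally conformally K\"ahler metrics. For threefolds, Zhou and Zheng \cite{ZZ} obtained flatness from the stronger hypothesis of zero real bisectional curvature, and S.~Chen and Li \cite{CL} obtained it for balanced metrics. The general three-dimensional statement was then proved by S.~Chen and Zheng \cite{CZ}, whose introduction lists many further partial results.

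The aim of this article is to give a much shorter proof of their theorem.

\begin{theorem}[Chen--Zheng]\label{thm}
Every compact Hermitian threefold $(M^3,g)$ with identically vanishing Chern holomorphic sectional curvature is Chern flat.
\end{theorem}

Here is the idea. As in \cite{CZ}, we write $E=T^{1,0}M$, encode the trace-free part of the torsion as a section $\B$ of $\operatorname{Sym}^2E\otimes K_M$, and denote by $Q$ the part of the curvature that is symmetric in the barred indices. The proof in \cite{CZ} starts from Bochner formulas on $M$. They leave a term of unknown sign, and controlling it takes a long case analysis according to the rank of $Q$ and the determinant of $\B$.

We work instead on the total space of $E^*$, with the function $b(y)=\B(y,y)$. At a covector $y$ we differentiate only in the horizontal direction dual to $y$. When this is done for $|b|^4$, all the terms of unknown sign assemble into divergences, and what remains is a sum of squares (Proposition~\ref{prop:integral}). It follows quickly that $\B\equiv0$ or $Q\equiv0$, and these two cases are elementary. The rank analysis of \cite{CZ} thus disappears, together with the use of real analyticity and of Gauduchon's conformal factor.

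The integral identity is the new ingredient. Integration along horizontal and vertical fields on a tangent bundle is a classical device, used for instance by Gray \cite{Gray}, Ros \cite{Ros}, and Pestov and Sharafutdinov \cite{PS}. The tensor $\B$ is weighted by its own squared norm already in \cite[Proposition~1]{CZ}, though there the norm is a function on $M$. The local identities of \S\ref{sec:prelim} and the steps after the integral identity are adapted from \cite{CZ}, as we indicate in each place. All of them are proved here, and no result of \cite{CZ} is assumed.

Section~\ref{sec:prelim} contains the notation and the local computations. In \S\ref{sec:integral} we prove the integral identity and deduce the dichotomy. Its two cases occupy \S\ref{sec:B} and \S\ref{sec:Q}, and \S\ref{sec:proof} concludes the proof.

\section{Preliminaries}\label{sec:prelim}

Let $\nabla$ be the Chern connection of a Hermitian threefold $(M^3,g)$, with torsion $T$ and curvature $R$. Take a local unitary frame $e_1,e_2,e_3$ of $E$ with dual coframe $\varphi_1,\varphi_2,\varphi_3$, and write
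\[
\omega=\sqrt{-1}\,\varphi_i\wedge\bar\varphi_i,\qquad
T(e_i,e_k)=T^l_{ik}e_l,\qquad
R(e_i,\bar e_j)e_k=R_{i\bar jk\bar l}\,e_l .
\]
We sum over repeated indices unless we say otherwise. Covariant derivatives follow a comma, in the order in which they are taken. We use the symmetry $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$ and the standard Bianchi and Ricci identities
\begin{align}
T^l_{ik,\bar j}&=R_{k\bar ji\bar l}-R_{i\bar jk\bar l},\label{eq:B1}\\
R_{i\bar jk\bar l,p}-R_{p\bar jk\bar l,i}&=-T^t_{pi}R_{t\bar jk\bar l},\label{eq:B2}\\
F_{,\bar jp}-F_{,p\bar j}&=R(e_p,\bar e_j)\cdot F\qquad\text{for every tensor }F.\label{eq:Ricci}
\end{align}
For a real function $f$, the matrix $(f_{,p\bar j})$ is its complex Hessian. It is negative semidefinite at a maximum of $f$ and positive semidefinite at a minimum.

The torsion one-form is $\eta=\eta_i\varphi_i$, where $\eta_i=T^k_{ki}$. Set
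\[
\rho_{i\bar j}=R_{i\bar jk\bar k},\qquad
\Phi_{i\bar j}=\eta_{i,\bar j},\qquad
\Phi^*_{i\bar j}=\overline{\Phi_{j\bar i}},\qquad
\chi=\tr\Phi .
\]
A contraction of \eqref{eq:B1} and its conjugate read
\begin{equation}\label{eq:traces}
R_{k\bar ji\bar k}=\rho_{i\bar j}-\Phi_{i\bar j},\qquad
R_{i\bar kk\bar j}=\rho_{i\bar j}-\Phi^*_{i\bar j}.
\end{equation}
The two left sides have the same trace, so $\chi$ is real. The divergence of a vector field $Z=Z^pe_p$ with respect to the volume form of $g$ is $Z^p_{,p}-\eta_pZ^p$. Hence, when $M$ is compact,
\begin{equation}\label{eq:div}
\int_MZ^p_{,p}=\int_M\eta_pZ^p .
\end{equation}
The choice $Z^p=\bar\eta_p$ gives Gauduchon's formula \cite{Gau}
\begin{equation}\label{eq:chi}
\int_M\chi=\int_M|\eta|^2 .
\end{equation}

Let $\eps_{ijk}$ be the alternating symbol, so that $\eps_{ijk}\eps_{ilm}=\delta_{jl}\delta_{km}-\delta_{jm}\delta_{kl}$. The formula $r_{ik}=\eps_{ika}q_a$ expresses the parallel isomorphism $\Lambda^2E^*\cong E\otimes K_M$, where $K_M$ is framed by $\varphi_1\wedge\varphi_2\wedge\varphi_3$. Covariant derivatives of $K_M$-valued tensors always include the connection on $K_M$.

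In particular we may write $T^l_{ik}=\eps_{ika}\A_{al}$. Let $\B$ be the symmetric part of $\A$, a section of $\operatorname{Sym}^2E\otimes K_M$. Since $\eta_i=\eps_{aki}\A_{ak}$, we have
\begin{equation}\label{eq:split}
\A_{al}=\B_{al}+\tfrac12\eps_{ali}\eta_i,\qquad
T^l_{ik}=\eps_{ika}\B_{al}+\tfrac12(\delta_{il}\eta_k-\delta_{kl}\eta_i).
\end{equation}

The two lemmas of this section reformulate part of \cite[Lemma~3]{CZ}. The first solves \eqref{eq:B2} for a skew tensor.

\begin{lemma}\label{lem:transport}
Let $r_{ik}=\eps_{ika}q_a$ be a skew tensor, possibly with further indices that are not displayed. Suppose that $r_{ik,p}-r_{pk,i}=-T^t_{pi}r_{tk}$. Then
\begin{equation}\label{eq:transport}
q_{a,p}=\tfrac12\eta_pq_a+\B_{at}r_{tp}=(C_p)_{ac}\,q_c,
\end{equation}
where
\begin{equation}\label{eq:C}
(C_p)_{ac}=T^a_{pc}+\eta_p\delta_{ac}-\tfrac12\delta_{pa}\eta_c .
\end{equation}
\end{lemma}

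\begin{proof}
Multiply the hypothesis by $-\frac12\eps_{pia}$ and sum over $p$ and $i$. By \eqref{eq:split}, the result is
\[
q_{a,k}-\delta_{ak}q_{c,c}=\A_{at}r_{tk}
=\B_{at}r_{tk}+\tfrac12(\eta_kq_a-\delta_{ak}\eta_cq_c).
\]
As $\B$ is symmetric and $r$ is skew, the trace of this equation gives $q_{c,c}=\frac12\eta_cq_c$. The terms containing $\delta_{ak}$ therefore cancel, which proves the first equality in \eqref{eq:transport}. The second follows from $\B_{at}r_{tp}=\eps_{pct}\B_{ta}q_c$ and \eqref{eq:split}.
\end{proof}

\emph{From now on the Chern holomorphic sectional curvature of $g$ is zero.} In polarized form, this says
\begin{equation}\label{eq:polar}
R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}=0 .
\end{equation}
Thus the part of $R$ symmetric in $j,l$ is skew in $i,k$, and we define $Q$ by
\[
\tfrac12(R_{i\bar jk\bar l}+R_{i\bar lk\bar j})=\eps_{ika}Q_{ajl}.
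\]
By \eqref{eq:B2}, Lemma~\ref{lem:transport} applies to this tensor.

We now pass to the total space of $E^*$, whose points we write as $y=y_a\varphi_a$. By a \emph{polynomial} we mean a smooth function on $E^*$ that is a polynomial of bounded degree in $y,\bar y$ on the fibres. Its coefficients are tensors on $M$. For a polynomial $f$, define $f_{,p}$ and $f_{,\bar p}$ by covariantly differentiating the coefficients, and put
\[
Xf=\bar y_pf_{,p},\qquad \bar Xf=y_pf_{,\bar p}.
\]
These operators do not depend on the frame. They obey the Leibniz rule, and $\overline{Xf}=\bar X\bar f$. We also allow polynomials with values in $K_M$ or $\overline{K_M}$. The metric makes the product of one of each kind a scalar.

Define
\begin{gather*}
b=\B_{ac}y_ay_c,\qquad q_a=Q_{ajl}y_jy_l,\qquad
r_{ik}=R_{i\bar jk\bar l}\,y_jy_l=\eps_{ika}q_a,\\
h=\eta_p\bar y_p,\qquad
\gamma=(2\rho_{p\bar j}-\Phi_{p\bar j})\bar y_py_j,\qquad
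V=\bar y_p\,r_{pk}\frac{\partial}{\partial y_k}.
\end{gather*}
Here $b$ has values in $K_M$, the functions $h$ and $\gamma$ are scalars, and $V$ is a vector field tangent to the fibres. The two derivatives of $b$ that we shall study are
\[
s=\bar Xb,\qquad n=Xb-\tfrac12hb .
\]

\begin{lemma}\label{lem:local}
We have
\begin{gather}
s=-2y_aq_a,\qquad
s_{,p}=\tfrac12\eta_ps+r_{pk}\frac{\partial b}{\partial y_k},\label{eq:s}\\
Xs=\tfrac12hs+Vb,\qquad \bar Xn=\tfrac12\gamma b .\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
Since $b=\frac12\eps_{ika}T^l_{ik}y_ay_l$, identity \eqref{eq:B1} gives
\[
s=\tfrac12\eps_{ika}(r_{ki}-r_{ik})y_a=-2y_aq_a .
\]
By Lemma~\ref{lem:transport}, $s_{,p}=\frac12\eta_ps-2y_a\B_{ak}r_{kp}$. This is the second formula in \eqref{eq:s}, because $\partial b/\partial y_k=2\B_{ak}y_a$. Contracting it with $\bar y_p$ gives the formula for $Xs$.

On $\operatorname{Sym}^2E\otimes K_M$, identity \eqref{eq:Ricci} takes the form
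\[
b_{,\bar jp}-b_{,p\bar j}
=R_{p\bar jk\bar l}\,y_l\frac{\partial b}{\partial y_k}-\rho_{p\bar j}\,b .
\]
Contraction with $\bar y_py_j$ yields $Xs-\bar XXb=Vb-\rho_{p\bar j}\bar y_py_j\,b$. Hence
\[
\bar XXb=\tfrac12hs+\rho_{p\bar j}\bar y_py_j\,b .
\]
On the other hand, $\bar X(hb)=hs+\Phi_{p\bar j}\bar y_py_j\,b$. Subtracting half of this gives $\bar Xn=\frac12\gamma b$.
\end{proof}

\section{The integral identity}\label{sec:integral}

In the rest of the article $M$ is compact and connected. Let $d\mu$ be the measure on $E^*$ obtained from the volume form of $M$ and the Gaussian measure $e^{-|y|^2}dy$ on each fibre, where $dy$ is Lebesgue measure.

\begin{lemma}\label{lem:parts}
Every scalar polynomial $f$ satisfies
\[
\int_{E^*}(Xf-hf)\,d\mu=0,\qquad
\int_{E^*}(Vf+\bar\gamma f)\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
The fibre integrals $Z^p=\int\bar y_pf\,e^{-|y|^2}dy$ are the components of a $(1,0)$ vector field on $M$. Parallel transport is unitary and so preserves the Gaussian measure. Therefore $Z^p_{,p}=\int(Xf)\,e^{-|y|^2}dy$, and the first formula is \eqref{eq:div}.

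The second formula is integration by parts in each fibre. Indeed, $V|y|^2=r_{pk}\bar y_p\bar y_k=0$ because $r$ is skew, and by \eqref{eq:traces} the Euclidean divergence of $V$ is
\[
\bar y_p\frac{\partial r_{pk}}{\partial y_k}
=(R_{p\bar kk\bar j}+R_{p\bar jk\bar k})\bar y_py_j
=(2\rho_{p\bar j}-\Phi^*_{p\bar j})\bar y_py_j=\bar\gamma .\qedhere
\]
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:integral}
Let $\sigma=s\bar b+b\bar n$. Then
\begin{equation}\label{eq:integral}
\int_{E^*}\Bigl(|\sigma|^2+|b|^2\bigl(|s|^2+|n|^2\bigr)\Bigr)\,d\mu=0 .
\end{equation}
\end{proposition}

\begin{proof}
The definitions of $s$ and $n$, together with \eqref{eq:second}, give
\[
Xb=\tfrac12hb+n,\qquad X\bar b=\bar s,\qquad
Xs=\tfrac12hs+Vb,\qquad X\bar n=\tfrac12\bar\gamma\bar b .
\]
Also $V\bar b=0$, since $\bar b$ is antiholomorphic on the fibres. By the Leibniz rule,
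\begin{equation}\label{eq:Leibniz}
\begin{aligned}
X|b|^2&=\tfrac12h|b|^2+\bar\sigma,\\
X\sigma&=\tfrac12h\sigma+|s|^2+|n|^2+V|b|^2+\tfrac12\bar\gamma|b|^2 .
\end{aligned}
\end{equation}
Multiply the first line by $\sigma$ and the second by $|b|^2$, and add:
\begin{equation}\label{eq:pointwise}
(X-h)\bigl(|b|^2\sigma\bigr)
=|\sigma|^2+|b|^2\bigl(|s|^2+|n|^2\bigr)+\tfrac12(V+\bar\gamma)|b|^4 .
\end{equation}
By Lemma~\ref{lem:parts}, the left side and the last term both integrate to zero.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Either $\B\equiv0$ or $Q\equiv0$.
\end{proposition}

\begin{proof}
Let $U\subset M$ be the open set where $\B\ne0$. In the fibre over a point of $U$, the set $\{b\ne0\}$ is dense. Thus \eqref{eq:integral} shows that $s=n=0$ over $U$.

We first show that $Q=0$ on $U$, by the argument of \cite[Lemma~9]{CZ}. Over $U$ we have $s=s_{,p}=0$, so \eqref{eq:s} becomes
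\[
y_aq_a=0,\qquad \eps_{pka}\frac{\partial b}{\partial y_k}\,q_a=0 .
\]
Take $y$ with $b(y)\ne0$. The vector $(\partial b/\partial y_k)$ is nonzero there, since $y_k\,\partial b/\partial y_k=2b$. The second equation gives $q_a=\kappa\,\partial b/\partial y_a$ for some number $\kappa$, and the first gives $2\kappa b=0$. So $q$ vanishes on a dense subset of the fibre, and $Q=0$ on $U$.

It remains to see that $U$ is empty or dense. Comparing coefficients in $n=0$, we find
\begin{equation}\label{eq:recurrent}
\B_{ac,p}=\tfrac12\eta_p\B_{ac}
\end{equation}
on $U$. This equation is trivially true off the closure of $U$, so by continuity it holds on $M$. Consider a disc cut out of a coordinate ball by a complex line, with coordinate $z$. On this disc choose a smooth solution $f$ of $\partial f/\partial z=\frac12\eta(\partial/\partial z)$. By \eqref{eq:recurrent}, $\nabla_{\partial/\partial z}(e^{-f}\B)=0$. Hence the Hermitian dual of $e^{-f}\B$ is a holomorphic section of $(\operatorname{Sym}^2E\otimes K_M)^*$ over the disc.

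Consequently, if $\B$ vanishes near one point of a coordinate ball, it vanishes on every such disc through that point, and so on the whole ball. The interior of $M\setminus U$ is therefore closed. Since $M$ is connected, $U$ is empty or dense.
\end{proof}

\section{The case \texorpdfstring{$\B\equiv0$}{B = 0}}\label{sec:B}

Here the metric is locally conformally K\"ahler, so the next statement is contained in \cite[Theorem~1.1]{CCN}. We give a direct proof, which shortens that of \cite[Lemma~6]{CZ}.

\begin{proposition}\label{prop:B}
If $\B\equiv0$, then $R\equiv0$.
\end{proposition}

\begin{proof}
By \eqref{eq:split},
\[
\partial\omega=\tfrac{\sqrt{-1}}2\,T^l_{ik}\,\varphi_i\wedge\varphi_k\wedge\bar\varphi_l
=-\tfrac12\eta\wedge\omega ,
\]
and hence $\partial\eta\wedge\omega=0$. On a threefold, the wedge product with $\omega$ is injective on forms of degree at most two. Thus $\partial\eta=0$.

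Put $j=i$ in \eqref{eq:polar} and in \eqref{eq:B1}, and sum. With \eqref{eq:traces} and \eqref{eq:split}, we obtain
\[
R_{i\bar ik\bar l}=(\Phi+\Phi^*-3\rho)_{k\bar l},\qquad
\tfrac12(\Phi_{k\bar l}-\chi\delta_{kl})=(\rho-\Phi^*)_{k\bar l}-R_{i\bar ik\bar l}.
\]
Together these give $\chi I=3\Phi+4\Phi^*-8\rho$, that is,
\[
\chi\,\omega=\sqrt{-1}\,\bigl(-3\bp\eta+4\partial\bar\eta-8\rho_{k\bar l}\,\varphi_k\wedge\bar\varphi_l\bigr).
\]
The right side is $\partial$-closed, because $\partial\eta=0$ and the first Chern--Ricci form is closed. So $(\partial\chi-\frac12\chi\eta)\wedge\omega=0$, which means $\chi_{,p}=\frac12\chi\eta_p$.

At a maximum point of $\chi$ we now have $0\ge\chi_{,p\bar p}=\frac12\chi^2$. The maximum of $\chi$ is therefore zero, and \eqref{eq:chi} forces $\eta=0$. Then $T=0$. By \eqref{eq:B1} and its conjugate, the four terms of \eqref{eq:polar} are equal, so $R=0$.
\end{proof}

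\section{The case \texorpdfstring{$Q\equiv0$}{Q = 0}}\label{sec:Q}

The next statement is \cite[Proposition~5]{CZ}. From its proof we take the constancy of the inertia, the use of a determinant, and the comparison of a maximum with a minimum. The argument becomes shorter if one computes each diagonal entry of the Hessian of that determinant, rather than its Laplacian.

\begin{proposition}\label{prop:Q}
If $Q\equiv0$, then $R\equiv0$.
\end{proposition}

\begin{proof}
The hypothesis says that $R_{i\bar jk\bar l}$ is skew in $j,l$. By conjugation it is also skew in $i,k$. Using \eqref{eq:B1} and \eqref{eq:traces}, we have
\begin{equation}\label{eq:P}
R_{i\bar jk\bar l}=\eps_{ika}\eps_{jlc}P_{ac},\qquad
T^l_{ik,\bar j}=-2R_{i\bar jk\bar l},\qquad \Phi=2\rho ,
\end{equation}
where $P$ is a Hermitian endomorphism of $E$. Lemma~\ref{lem:transport} now applies to $R$ itself. It gives the first of the equations
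\begin{equation}\label{eq:DP}
\nabla_pP=C_pP,\qquad \nabla_{\bar p}P=PC_p^*,
\end{equation}
and the second is its adjoint. In a parallel unitary frame along a real curve, these equations take the form $P'=CP+PC^*$. The solution is $P(t)=G(t)P(0)G(t)^*$, where $G'=CG$ and $G(0)=I$. Since $G$ is invertible, the numbers of positive and of negative eigenvalues of $P$ are constant on $M$.

Suppose that $P\not\equiv0$. Its image is then a nonzero smooth subbundle of $E$. Let $\pi$ be the orthogonal projection onto this subbundle, and let $u>0$ be the absolute value of the determinant of $P$ on it. Let $P^+$ be the inverse of $P$ on the image, extended by zero on the kernel. Then
\[
(\log u)_{,p}=\tr(P^+\nabla_pP)=\tr(\pi C_p).
\]
Differentiating $\pi P=P$ gives $(\nabla\pi)P=(I-\pi)\nabla P$. By \eqref{eq:DP}, it follows that $(\nabla_p\pi)\pi=(I-\pi)C_p\pi$ and $(\nabla_{\bar p}\pi)\pi=0$. Since $\pi=\pi^2=\pi^*$,
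\[
\nabla_{\bar p}\pi=\pi\nabla_{\bar p}\pi=\bigl((\nabla_p\pi)\pi\bigr)^*=\pi C_p^*(I-\pi).
\]
\emph{For the rest of the proof, repeated indices are not summed.} We have shown that
\begin{equation}\label{eq:Hess0}
(\log u)_{,p\bar p}=\tr(\pi C_{p,\bar p})+|(I-\pi)C_p\pi|^2 .
\end{equation}

At a given point, choose the frame so that $P$ is diagonal, with entries $\lambda_1,\lambda_2,\lambda_3$. If $\{p,a,c\}=\{1,2,3\}$, then $R_{p\bar pa\bar a}=\lambda_c$ and $\rho_{p\bar p}=\lambda_a+\lambda_c$. From \eqref{eq:C} and \eqref{eq:P},
\[
(C_{p,\bar p})_{aa}=-2R_{p\bar pa\bar a}+(2-\delta_{pa})\rho_{p\bar p}
=\begin{cases}2\lambda_a,&a\ne p,\\ \rho_{p\bar p},&a=p.\end{cases}
\]
The trace in \eqref{eq:Hess0} is the sum of these entries over all $a$ with $\lambda_a\ne0$. Hence, for $\{p,a,c\}=\{1,2,3\}$,
\begin{equation}\label{eq:Hess}
(\log u)_{,p\bar p}=m_p(\lambda_a+\lambda_c)+|(I-\pi)C_p\pi|^2,
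\end{equation}
where $m_p=3$ if $\lambda_p\ne0$ and $m_p=2$ otherwise. In particular, at a maximum point of $u$ the sum of any two eigenvalues of $P$ is nonpositive.

If $P$ has rank one or two, then one eigenvalue is zero, so $P\le0$ at that point. By the constancy of the inertia, $P\le0$ and $P\ne0$ at every point. Then $\chi=2\tr\rho=4\tr P<0$ on $M$, which contradicts \eqref{eq:chi}.

If $P$ has rank three, then $\pi=I$ and the last term of \eqref{eq:Hess} vanishes. So $P$ has at most one positive eigenvalue at a maximum of $u$, and at most one negative eigenvalue at a minimum of $u$. This is impossible for three nonzero eigenvalues with constant inertia. We conclude that $P\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm}}]
Working on each component, we may assume that $M$ is connected. By Proposition~\ref{prop:dichotomy}, either $\B\equiv0$ or $Q\equiv0$. Proposition~\ref{prop:B} gives $R\equiv0$ in the first case, and Proposition~\ref{prop:Q} gives it in the second.
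\end{proof}

We close by explaining the choice of the fourth power of $|b|$.

\begin{remark}
Replace $|b|^2\sigma$ in \eqref{eq:pointwise} by $|b|^{2m}\sigma$, with $m\ge0$ an integer. Apart from nonnegative terms and the divergences of Lemma~\ref{lem:parts}, formulas \eqref{eq:Leibniz} then leave the remainder
\[
\frac{m-1}{2}\,|b|^{2m}\Bigl(h\sigma+\frac{\bar\gamma\,|b|^2}{m+1}\Bigr).
\]
Its first term comes from the failure of $g$ to be balanced, and its second from the Ricci contractions of the curvature. The single value $m=1$ removes both.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3051--3063.

\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. \textbf{190} (1985), 39--43.

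\bibitem{CCN} H. Chen, L. Chen and X. Nie, \emph{Chern--Ricci curvatures, holomorphic sectional curvature and Hermitian metrics}, Sci. China Math. \textbf{64} (2021), 763--780.

\bibitem{CL} S. Chen and J. Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.

\bibitem{CZ} S. Chen and F. Zheng, \emph{Hermitian threefolds with constant holomorphic sectional curvature}, arXiv:2609.39282.

\bibitem{Gau} P. Gauduchon, \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{Gray} A. Gray, \emph{Compact K\"ahler manifolds with nonnegative sectional curvature}, Invent. Math. \textbf{41} (1977), 33--43.

\bibitem{PS} L. N. Pestov and V. A. Sharafutdinov, \emph{Integral geometry of tensor fields on a manifold of negative curvature}, Siberian Math. J. \textbf{29} (1988), 427--441.

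\bibitem{QT} X. Qin and Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

\bibitem{Ros} A. Ros, \emph{A characterization of seven compact Kaehler submanifolds by holomorphic pinching}, Ann. of Math. (2) \textbf{121} (1985), 377--382.

\bibitem{WZ} Q. Wang and F. Zheng, \emph{Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler}, arXiv:2612.20899.

\bibitem{ZZ} W. Zhou and F. Zheng, \emph{Hermitian threefolds with vanishing real bisectional curvature}, Sci. Sin. Math. \textbf{52} (2022).

\end{thebibliography}

\end{document}
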